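\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Group ring cohomology of hyperplane complements by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Davis, Januszkiewicz, Leary and
Okun that the group ring cohomology of a complex hyperplane complement is free
abelian and lies in a single degree. The proof slices by parallel hyperplanes
and uses two long exact sequences.
\end{abstract}

\section*{ }
Let $\ca$ be an \emph{arrangement} in $\bC^n$, that is, a finite set of affine
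hyperplanes. Write $\Sigma$ for their union and $M=M(\ca)$ for the connected
manifold $\bC^n-\Sigma$. A \emph{flat} is either $\bC^n$ or a nonempty
intersection of members of $\ca$. The largest codimension of a flat is the
\emph{rank} of $\ca$. We regard a module over $\pi_1(M)$ as a local system on
$M$, and use the same letter for its restriction to any subset.

This note gives a new proof of the following result.

\begin{theorem}[Davis--Januszkiewicz--Leary--Okun \cite{djlo}]\label{t:main}
If $\ca$ has rank $l$ and $\pi$ is the fundamental group of $M$, then
$H^i(M;\zz\pi)=0$ for $i\neq l$, and $H^l(M;\zz\pi)$ is a nonzero free abelian
group.
\end{theorem}

The idea is to slice $M$ parallel to one of the hyperplanes of $\ca$. After
finitely many slices are removed, what remains is a bundle over a punctured
plane. Its cohomology is easy to find, because the monodromy around the chosen
hyperplane is a shift. By induction, the cohomology of $M$ injects into that of
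the bundle. Earlier proofs, and the sources of these ideas, are discussed in
Remark~\ref{r:earlier}.

We need three standard facts. Their proofs are short, so we include them.

\begin{lemma}[{Andreotti--Frankel \cite{af}, cf.~\cite[\S7]{milnor}}]\label{l:cw}
$M$ has the homotopy type of a finite CW complex of dimension at most $n$.
\end{lemma}

\begin{proof}
Let $Q$ be a polynomial with zero set $\Sigma$. The function
$\varphi(z)=|z-p|^2+|1/Q(z)|^2$ is positive and proper on $M$, and by Sard's
Theorem it is a Morse function for generic $p\in\bC^n$. Its critical set is
discrete and semialgebraic, hence finite. Since $\varphi$ is a sum of squared
moduli of holomorphic functions, its Hessian $q$ satisfies
$q(u)+q(iu)\geq 4|u|^2$. So a real subspace $N$ on which $q$ is negative
definite has $N\cap iN=0$, and every index is at most $n$.
\end{proof}

For $n\geq 1$, let $f:\bC^n\to\bC$ be the last coordinate. Let $S\subset\bC$ be
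the finite set of those $c$ for which $f^{-1}(c)$ contains a flat. Put
\[
  F_c:=M\cap f^{-1}(c),\qquad B:=\bC-S,\qquad E:=M-\bigcup_{c\in S}F_c .
\]

\begin{lemma}[cf.~\cite{randell}]\label{l:bundle}
The map $f:E\to B$ is a fiber bundle.
\end{lemma}

\begin{proof}
For each flat $G$ on which $f$ is not constant, choose a vector $v_G$ parallel
to $G$ with $f(v_G)=1$, and let $U_G$ be obtained from $f^{-1}(B)$ by deleting
the hyperplanes of $\ca$ which do not contain $G$. These open sets cover
$f^{-1}(B)$: given a point, take $G$ to be the smallest flat through it. Use a
smooth partition of unity $\{\psi_G\}$ subordinate to this cover to define the
vector field $v=\sum\psi_Gv_G$. It is bounded, it satisfies $f(v)=1$, and its
complex multiples are tangent to every hyperplane of $\ca$.

Let $\Delta\subset B$ be an open disk with center $b$, and let $c\in\Delta$.
A trajectory of $(c-b)v$ starting in $F_b$ has bounded speed and lies over
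$b+s(c-b)$ at time $s$, so it exists for $0\leq s\leq 1$. By tangency it never
meets $\Sigma$. Flowing for time $1$ therefore gives a trivialization
$F_b\times\Delta\to E\cap f^{-1}(\Delta)$, whose inverse is given by flowing
backwards.
\end{proof}

\begin{lemma}[cf.~\cite{cohen}]\label{l:thom}
For any local system $V$ on $M$,
\[
  H^i(M,E;V)\cong\bigoplus_{c\in S}H^{i-2}(F_c;V).
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that the $\delta$-disks about the points of $S$ are
disjoint, and put $\varepsilon(x)=\min\{\delta,\dist(x,\Sigma)\}$. Let
$D\subset\bC$ be the open unit disk and $e_n$ the last basis vector. The map
$(x,\lambda)\mapsto x+\varepsilon(x)\lambda e_n$ identifies the products
$F_c\times D$, $c\in S$, with disjoint open neighborhoods of the $F_c$ in $M$.
By excision, $H^i(M,E;V)$ is the sum of the groups
$H^i(F_c\times(D,D-\{0\});V)\cong H^{i-2}(F_c;V)$.
\end{proof}

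Suppose now that $\ca$ contains the coordinate hyperplanes
$z_1=0,\dots,z_n=0$. For $g\in\pi$, let $w_j(g)$ be the number of times $z_j$
winds about $0$ along $g$. Call a $\zz\pi$-module $V$ \emph{admissible} if it
is free abelian and if, for each $j$, it has a decomposition into subgroups
\begin{equation}\label{e:graded}
  V=\bigoplus_{k\in\zz}V_{j,k}\qquad\text{with}\qquad
  gV_{j,k}=V_{j,\,k+w_j(g)}\quad\text{for all } g\in\pi .
\end{equation}
This property of a local system does not depend on the base point. The module
$\zz\pi$ is admissible: take $V_{j,k}$ to be the span of $w_j^{-1}(k)$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose affine coordinates in which $z_1=0,\dots,z_l=0$ are hyperplanes of
$\ca$. Since the rank is $l$, the equation of every hyperplane of $\ca$
involves only these variables. So $M$ splits off a factor $\bC^{n-l}$, and we
may assume $l=n$. We prove the following by induction on $n$.
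\begin{quote}
$(*)$ \emph{If $\ca$ contains the coordinate hyperplanes of $\bC^n$ and $V$ is
admissible, then $H^*(M;V)$ is free abelian and vanishes outside degree $n$.}
\end{quote}
For $n=0$ the space $M$ is a point and $(*)$ is clear. Let $n\geq 1$. Each
nonempty slice $F_c$ is the complement of an arrangement in
$f^{-1}(c)\cong\bC^{n-1}$ which contains the coordinate hyperplanes, and the
restriction of $V$ to $F_c$ is admissible. Hence, for every $c\in\bC$,
\begin{equation}\label{e:slice}
  H^*(F_c;V)\text{ is free abelian and vanishes outside degree }n-1.
\end{equation}

By Lemma~\ref{l:cw}, $H^i(M;V)=0$ for $i>n$. By Lemma~\ref{l:thom} and
\eqref{e:slice}, $H^i(M,E;V)=0$ for $i\leq n$. The exact sequence of the pair
then shows that
\[
  H^i(M;V)\longrightarrow H^i(E;V)\quad\text{is injective for } i\leq n.
\]
Subgroups of free abelian groups are free abelian. So it suffices to show that
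$H^i(E;V)$ is zero for $i<n$ and free abelian for $i=n$.

Fix $b\in B$, and put $F=F_b$ and $W=H^{n-1}(F;V)$. The punctured plane $B$
deformation retracts onto a wedge of $r=|S|$ loops $\gamma_1,\dots,\gamma_r$
based at $b$. Since $f^{-1}(0)\in\ca$, we have $0\in S$, and we may take
$\gamma_1$ to wind once about $0$. Let $t_1,\dots,t_r$ be the monodromy
automorphisms of $W$ along these loops. By \eqref{e:slice}, the Wang
(Mayer--Vietoris) sequence of the bundle in Lemma~\ref{l:bundle} gives
$H^i(E;V)=0$ for $i<n-1$, together with an exact sequence
\begin{equation}\label{e:wang}
  0\to H^{n-1}(E;V)\to W\xrightarrow{\ d\ }W^r\to H^n(E;V)\to 0,
\end{equation}
where $d=(t_1-1,\dots,t_r-1)$.

We claim that $t_1$ is a shift. Write $V_k$ for the summand $V_{n,k}$ of
\eqref{e:graded}, with the base point taken in $F$. As $z_n$ is constant on the
connected space $F$, the group $\pi_1(F)$ preserves each $V_k$. Thus, over $F$,
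the local system $V$ is the direct sum of local systems $V_k$. Since $F$ has
the homotopy type of a finite complex (Lemma~\ref{l:cw}),
\[
  W=\bigoplus_{k\in\zz}W_k,\qquad\text{where } W_k:=H^{n-1}(F;V_k).
\]
Lift $\gamma_1$ to a family of homeomorphisms $h_s:F\to F_{\gamma_1(s)}$ with
$h_0=\mathrm{id}$. By definition, $t_1$ is $h_1^*$ followed by transport of the
coefficients back along the paths $s\mapsto h_s(x)$. Each of these paths has
its ends in $F$, and $z_n$ winds once about $0$ along it. So, for one of the
two orientations of $\gamma_1$, condition \eqref{e:graded} says that the
transport carries $h_1^*V_k$ isomorphically onto $V_{k+1}$ for all $k$. With
this orientation $t_1W_k=W_{k+1}$, as claimed.

In other words, $W\cong W_0\otimes\zz[t^{\pm1}]$, with $t_1$ acting as
multiplication by $t$. Multiplication by $t-1$ on $\zz[t^{\pm1}]$ is injective
with cokernel $\zz$, so it is a split injection of abelian groups. Hence so is
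$t_1-1$, and hence so is $d$, which has $t_1-1$ as a component. Therefore
$\ker d=0$, and $\coker d$ is isomorphic to a summand of the free abelian group
$W^r$. In view of \eqref{e:wang}, this proves $(*)$.

Taking $V=\zz\pi$ gives everything but the nonvanishing. For that, let $X$ be a
finite complex homotopy equivalent to $M$. If $H^n(M;\zz\pi)$ were zero, then
$C^*(X;\zz\pi)$ would be a bounded acyclic complex of free right
$\zz\pi$-modules, and so contractible. Then
$C^*(X;\zz)=C^*(X;\zz\pi)\otimes_\pi\zz$ would be acyclic, contradicting
$H^0(X;\zz)=\zz$.
\end{proof}

\begin{remark}\label{r:earlier}
The proof in \cite{djlo} covers $M$ by complements of central arrangements and
decomposes the resulting Mayer--Vietoris spectral sequence over the poset of
flats. It uses the product structure of a central complement and Folkman's
theorem that $\Sigma$ is homotopy equivalent to a wedge of spheres. Its
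assertion that the coefficients in the summands are constant was justified
later by Davis \cite{davis}. Denham, Suciu and Yuzvinsky \cite{dsy1}, and
Denham and Suciu \cite{ds}, prove more general vanishing theorems using a
refined spectral sequence and the De Concini--Procesi compactification. Liu,
Maxim and Wang \cite{lmw2} use such a compactification and perverse sheaves.
These last three papers also rely on Lemma~\ref{l:cw} or its sheaf-theoretic
form. The proof above needs no spectral sequence, compactification or poset
topology, and no information about local fundamental groups. It does not give
the description of the associated graded module of $H^l(M;\zz\pi)$ which
\cite{djlo} obtains in addition to the theorem.

The closest argument in technique that we know is that of Liu, Maxim and Wang
\cite{lmw3} for rank one local systems over $\zz$. It also combines induction
on the fibers of a linear function with a Wang sequence and a
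deletion--restriction sequence. There the function is generic, the Wang
sequence is used near infinity, and perverse sheaves carry the result to the
rest of the complement. The principle that twisting by the group ring of
$\pi_1((\bC^*)^n)$ concentrates cohomology in one degree is due to Gabber and
Loeser \cite[Theorem 3.4.1]{gl}, and was applied to arrangements in
\cite{lmw1}; it is the source of condition \eqref{e:graded}. Deleting divisors
in order to obtain a fibration is the device behind Artin's good neighborhoods
\cite{artin}. What is added here is the observation that, when one slices
parallel to a hyperplane of $\ca$, deleting all the special slices loses no
cohomology, so that these ideas reduce to the two exact sequences above.
\end{remark}

\begin{remark}
The argument applies more widely. First, the group ring of $H_1(M)$ is
admissible, so $(*)$ also gives the abelian version of Theorem~\ref{t:main}
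(cf.~\cite{dsy2}). Second, the proof of $(*)$ uses linearity only in
Lemma~\ref{l:bundle}. By a theorem of Verdier \cite[Corollaire 5.1]{verdier},
any morphism from a complex algebraic variety to $\bC$ is a topological fiber
bundle over the complement of a finite set $S$, which we may enlarge to contain
$0$. With this in place of Lemma~\ref{l:bundle}, the same proof gives $(*)$ for
the complement of any algebraic hypersurface in $(\bC^*)^n$. This includes the
toric arrangements treated in \cite{davis,ds}.
\end{remark}

\end{document}
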